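\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\LG}{LG}

\title[Unbalanced multi-way layouts]{Maximum likelihood degree of
  unbalanced multi-way layouts with random effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gross, Drton and Petrovi\'c showed that the likelihood equations of
  a fully unbalanced one-way layout with $q$ random group effects have
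  degree $3q-3$, and that the degree is $2q-3$ for restricted maximum
  likelihood.  We extend both formulas to additive layouts with any
  number of random factors and any number of covariates.  The new
  formulas hold for generic cell counts and covariates, and they are
  sharp upper bounds for all designs.  They count walks on the graph
  of strict partitions.  Covariates never raise the largest restricted
  degree, but they raise the largest maximum likelihood degree as soon
  as there are two factors.  For a single factor we also determine
  both degrees for every design.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The likelihood equations of a linear mixed model are rational, so a
global optimum can be found by computing all of their solutions.  The
cost of doing so is governed by the \emph{maximum likelihood (ML)
degree}, the number of isolated complex solutions for generic data.
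The \emph{REML degree} is the corresponding number for restricted
maximum likelihood.  Gross, Drton and Petrovi\'c \cite{GDP} computed
both degrees for the one-way layout with a common mean.  With $q$
groups, the largest values are $3q-3$ and $2q-3$.  They conjectured
that covariates cannot increase these maxima, and they proposed the
study of unbalanced two- and higher-way layouts.  Grz\k{a}dziel
\cite{Grz} proved the conjecture under mild rank conditions, by
bounding the degrees of models with two variance components.  For more
components there are results on balanced two-way layouts \cite{GDP}
and on diagonal covariance models \cite{EFSS}, but we know of no
formula for an unbalanced multi-way layout.

This paper treats the additive $k$-way layout
\begin{equation}
  \label{eq:model}
  y = X\beta+Z_1\alpha_1+\dots+Z_k\alpha_k+\varepsilon \in\mathbb{R}^N .
\end{equation}
The $i$th factor has $q_i\ge2$ levels, and $Z_i$ is the $N\times q_i$
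matrix indicating the level of each observation.  The vectors
$\alpha_i\sim\mathcal{N}(0,\tau_iI)$ and
$\varepsilon\sim\mathcal{N}(0,\omega I)$ are independent.  The design
matrix $X=[\one,X']$ has full column rank $p$, so that $p=1$ is the
case of a common mean.  A \emph{cell} $c=(c_1,\dots,c_k)$ is a
combination of levels, and the \emph{cell count} $n_c$ is its number of
observations.  For this model we assume
$\rank[X,Z_1,\dots,Z_k]<N$, the usual condition for the almost sure
existence of ML estimates \cite{DM}.

\begin{example}
  \label{ex:penicillin}
  The penicillin data analyzed in \cite{GDP} form a two-way layout
  with $24\times6$ cells and a common mean.  The layout is balanced,
  with ML degree $4$ and REML degree $1$.  Our results show that
  generic unequal cell counts raise these degrees to $1035$ and $520$.
  One generic covariate raises the ML degree further, to $1178$, and
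  leaves the REML degree unchanged.  No choice of cell counts and
  covariates gives larger values.
\end{example}

The general answer is expressed by a graph whose vertices are the
strict partitions, that is, the finite sets $\lambda$ of positive
integers.  Write $|\lambda|$ for the sum of the elements of $\lambda$.
Let $\lambda^{(0)}$ arise from $\lambda$ by inserting or deleting $1$,
and for $r\ge1$ let $\lambda^{(r)}$ arise by interchanging $r$ and
$r+1$.  Join $\lambda$ to each $\lambda^{(r)}\ne\lambda$.  This is the
Hasse diagram of the shifted Young lattice.  Take orthonormal vectors
$e_\lambda$ indexed by the vertices, and define the signless Laplacian
\[
  \Delta e_\lambda=\sum_{\mu\text{ adjacent to }\lambda}(e_\lambda+e_\mu).
\]
For instance, $\Delta e_\emptyset=e_\emptyset+e_1$,
$\Delta^2e_\emptyset=2e_\emptyset+3e_1+e_2$ and
$\Delta^3e_\emptyset=5e_\emptyset+9e_1+6e_2+e_3+e_{2,1}$.  With
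$a_i=q_i-1$, put
\[
  u=\prod_{i=1}^k(a_i\Delta)\,e_\emptyset,\qquad
  v=\prod_{i=1}^k(a_i\Delta-I)\,e_\emptyset .
\]
The mean structure enters through the vectors
\begin{align*}
  g_p&=e_\emptyset+e_1+\sum_{j=1}^p(e_j+e_{j+1}),\\
  h_p&=e_2+e_{2,1}+\sum_{j=2}^p(e_{j-1}+2e_j+e_{j+1}+e_{j,1}+e_{j+1,1}).
\end{align*}

\begin{theorem}
  \label{thm:main}
  For all $k,p\ge1$, the layout \eqref{eq:model} satisfies
  \[
    \text{ML degree}\le\langle g_p,u\rangle+\langle h_p,u-v\rangle,
    \qquad
    \text{REML degree}\le\langle e_\emptyset+e_1,v\rangle .
  \]
  Both bounds are equalities if the cell counts lie outside a proper
  algebraic subset and the covariates $X'$, if any, are generic.  The
  ML bound exceeds the REML bound.  It increases strictly with $p$ for
  $p\le k$ and is constant for $p\ge k$.
\end{theorem}

For $k=1$ the two bounds are $3q-3$ and $2q-3$.  The theorem shows that
the REML half of the conjecture in \cite{GDP} extends to any number of
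factors, whereas the ML half fails for every $k\ge2$.

\begin{example}
  Let $s_j$ be the $j$th elementary symmetric polynomial in
  $q_1-1,\dots,q_k-1$.  Theorem~\ref{thm:main} gives the following
  degrees.
  {\small\[
  \begin{array}{c|l|l|l}
    k&\text{REML}&\text{ML, }p=1&\text{ML, }p\ge k\\ \hline
    1&2s_1-1&3s_1&3s_1\\
    2&5s_2-2s_1+1&9s_2&10s_2+s_1\\
    3&14s_3-5s_2+2s_1-1&29s_3+s_2&37s_3+7s_2-s_1\\
    4&43s_4-14s_3+5s_2-2s_1+1&101s_4+7s_3-s_2&150s_4+39s_3-7s_2+s_1
  \end{array}
  \]}%
  In particular, a generic two-way layout with a common mean has ML
  degree $9(q_1-1)(q_2-1)$.
\end{example}

With a single factor, no genericity of the design is needed.  Let the
columns of $R$ be an orthonormal basis of $\operatorname{span}(X)^\perp$.

\begin{theorem}
  \label{thm:two}
  Let $y\sim\mathcal{N}(X\beta,\omega I+\tau S)$, where $X$ is any real
  $N\times p$ matrix of rank $p<N$ and $S$ is any real symmetric matrix
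  that is not a multiple of $I$.  Suppose $R^TSR$ has $d$ distinct
  eigenvalues, and $S$ has $d'$ distinct eigenvalues not among them.
  Then the ML degree is $2d+d'-3$.  If $d\ge2$, the REML degree is
  $2d-3$.
\end{theorem}

This contains the main theorem of \cite{GDP} and replaces the upper
bounds of \cite{Grz} by exact values.  The REML part is a variant of
known counts for pencils of covariance matrices \cite{CMR,FMS}.

We proceed as follows.  Section~\ref{sec:eqns} writes the likelihood
equations in terms of a Gram matrix.  Section~\ref{sec:euler} shows,
starting from a theorem of Huh \cite{Huh}, that the generic degree is a
signed Euler characteristic.  Section~\ref{sec:LG} computes such Euler
characteristics on a Lagrangian Grassmannian, using an intersection
formula of Sch\"urmann \cite{Sch}.  Sections~\ref{sec:ML}
and~\ref{sec:REML} complete the proof of Theorem~\ref{thm:main}, and
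Section~\ref{sec:oneway} proves Theorem~\ref{thm:two}.
Section~\ref{sec:conclusion} lists what remains open.

\section{The likelihood equations}
\label{sec:eqns}

\subsection{Maximum likelihood}

Let the columns of the $q_i\times a_i$ matrix $O_i$ be an orthonormal
basis of $\one^\perp$ with algebraic entries, and put $U_i=Z_iO_i$.
Since $Z_i\one=\one$, we have $Z_iZ_i^T=U_iU_i^T+\one\one^T/q_i$.  The
rank condition forces $\omega\ne0$ whenever the covariance matrix is
invertible.  We may therefore set $\theta_i=\tau_i/\omega$ and
\[
  \theta_0=\sum_{i=1}^k\frac{\theta_i}{q_i},\qquad
  U=[\one,U_1,\dots,U_k],\qquad
  T=\diag(\theta_0,\theta_1I_{a_1},\dots,\theta_kI_{a_k}).
\]
The covariance matrix is $\omega H$ with $H=I+UTU^T$.  Let $G$ be the
Gram matrix of $[U,X',y]$, and let $\Gamma=U^TU$ be its leading block.
Subscripts $0,1,\dots,k$ on vectors and matrices refer to the block
rows that correspond to $\one,U_1,\dots,U_k$.  With
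$K=(I+T\Gamma)^{-1}T$ we have $H^{-1}=I-UKU^T$.  Hence
\[
  D=\det H=\det(I+T\Gamma),\qquad Q=(y-X\beta)^TH^{-1}(y-X\beta)
\]
are rational functions of $G$ and of
$x=(\theta_1,\dots,\theta_k,\beta)\in\C^l$, where $l=k+p$.  The
likelihood equation for $\omega$ reads $\omega=Q/N$.  The solutions of
the likelihood equations thus correspond to the critical points of
\begin{equation}
  \label{eq:Phi}
  \Phi=\log D+\nu\log Q\quad\text{on}\quad
  \cU_G=\{x\in\C^l: D\ne0,\ Q\ne0\},
\end{equation}
with $\nu=N$.  The set $\cU_G$ is an affine variety.

From now on $\nu$ may be any complex number, and $G$ any member of the
space $\cS$ of complex symmetric matrices of the given size.  The
matrices that come from layouts are special.  If $U_c^T$ denotes the
row of $U$ for an observation in cell $c$, then
$\Gamma=\sum_cn_cU_cU_c^T$.  Let $\cS_0\subset\cS$ be the linear space
of matrices whose block $\Gamma$ has this form with $n_c\in\C$.

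We need the gradient $B$ of $\Phi$ with respect to $G$, for the pairing
$\langle B,E\rangle=\operatorname{tr}(BE)$.  Write
$\beta=(\beta_0,\beta')$ and $H^{-1}(y-X\beta)=[U,X',y]\,\xi$, where
\[
  \xi=\bigl(-(\beta_0,0,\dots,0)^T-KU^T(y-X\beta),\ -\beta',\ 1\bigr).
\]
From $KU^T=TU^TH^{-1}$ we obtain
\begin{equation}
  \label{eq:xi}
  \xi_0+\beta_0=-\theta_0(G\xi)_0,\qquad
  \xi_i=-\theta_i(G\xi)_i\quad(i\ge1).
\end{equation}
These equations say that $Q$ is the stationary value of
$\xi^TG\xi+(\xi_0+\beta_0)^2/\theta_0+\sum_{i\ge1}\xi_i^T\xi_i/\theta_i$
in $\xi_0,\dots,\xi_k$.  So the gradient of $Q$ is $\xi\xi^T$, and
\begin{equation}
  \label{eq:B}
  B=\begin{pmatrix}K&0\\0&0\end{pmatrix}+\frac{\nu}{Q}\,\xi\xi^T,
  \qquad B_i+\theta_i(GB)_i=\theta_iI_i\quad(i\ge1).
\end{equation}
The second identity follows from \eqref{eq:xi} and $K+T\Gamma K=T$.

\subsection{Restricted maximum likelihood}
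\label{sec:remleq}

Deleting $\theta_0$, $\beta_0$ and the column $\one$ from the above
definitions gives what we call the \emph{problem without intercept}.
In it, $p\ge0$ is the number of columns of $X=X'$.  REML is ML for the
vector $R^Ty$, which has mean zero and covariance matrix
$\omega(I+\sum_i\theta_iR^TU_iU_i^TR)$.  It is therefore the problem
without intercept and without covariates, for the Gram matrix of
$R^T[U_1,\dots,U_k,y]$, with $\nu$ equal to the number of columns of
$R$.

\section{The degree as an Euler characteristic}
\label{sec:euler}

\begin{proposition}
  \label{prop:euler}
  For generic $(G,\nu)\in\cS\times\C$, with or without intercept, the
  function $\Phi$ has exactly $(-1)^l\chi(\cU_G)$ critical points.
  With intercept, it has this same number of critical points for
  generic $(G,\nu)\in\cS_0\times\C$.  In all these cases the critical
  points are nondegenerate.
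\end{proposition}

We will perturb the critical equations and follow the solutions as
Puiseux series in a parameter $\epsilon$, in the spirit of \cite{ABF}.
The next two lemmas show that no solution is lost in the limit.  A
series is called bounded if its order is nonnegative.

\begin{lemma}
  \label{lem:rigid}
  Let $G\in\cS_0$ be generic, and let $B\in\cS$ be orthogonal to
  $\cS_0$.  Suppose that for each $i=1,\dots,k$ either $B_i=0$, or
  $\rho_iB_i+(GB)_i=0$ for some $\rho_i\in\C$.  Then $B=0$.
\end{lemma}

\begin{lemma}
  \label{lem:limit}
  Let $E_1,E_2,\dots$ be a basis of $\cS$ or of $\cS_0$ with algebraic
  entries.  Let $G_0=\sum_s\gamma_sE_s$, where the $\gamma_s$, $\nu$
  and $t_1,\dots,t_l$ are algebraically independent over $\mathbb{Q}$.
  Let $G_1\in\cS$ and $\zeta\in\C^l$ be arbitrary.  If a vector $x$ of
  Puiseux series with $D\ne0$ and $Q\ne0$ solves
  \begin{equation}
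    \label{eq:perturbed}
    (x_j-t_j)\,\partial_j\Phi+\epsilon\zeta_j=0,\qquad j=1,\dots,l,
  \end{equation}
  for $G=G_0+\epsilon G_1$, then $x$ has a limit in $\cU_{G_0}$ as
  $\epsilon\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
  Let $m_{ij}$ be the sum of the $n_c$ with $c_i=j$.  By genericity,
  the margins $m_{i1},\dots,m_{iq_i}$ are distinct for each $i$, and
  the blocks $\Gamma_{ij}$ are nonzero.  Orthogonality means that $B$
  vanishes outside the block occupied by $\Gamma$, and that
  $U_c^TBU_c=0$ for all cells $c$.  Taking differences of this equation
  in both $c_i$ and $c_j$ gives $B_{ij}=0$ for $1\le i<j$.

  Suppose $B_i\ne0$ with $i\ge1$.  A column $w$ of $B$ in block $i$ is
  supported on the blocks $0$ and $i$, so it is determined by
  $f=w_0\one+O_iw_i\in\C^{q_i}$.  The hypothesis gives
  $O_i^T\diag(m_{ij}+\rho_i)_jf=0$.  In other words,
  $(m_{ij}+\rho_i)f(j)$ does not depend on $j$.  As the margins are
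  distinct, the solutions are the multiples of a single nonconstant
  vector $f_i$.  It is either $(1/(m_{ij}+\rho_i))_j$ or a standard
  basis vector.  Let $w^{(i)}$ be the vector that corresponds to $f_i$,
  and let $w^{(0)}$ be the unit vector in block $0$.  By symmetry,
  \[
    B=\sum_{i=0}^k\eta_i\,w^{(i)}w^{(i)T},\qquad
    \eta_0+\sum_{i=1}^k\eta_if_i(c_i)^2=0\quad\text{for all }c,
  \]
  with scalars $\eta_i$, where terms with $i\ge1$ and $B_i=0$ are
  omitted.

  If $\eta_i\ne0$ for some $i\ge1$, then $f_i^2$ is constant.  Distinct
  margins then force $q_i=2$ and $f_i\propto(1,-1)$, so
  $w^{(i)}_0=0$.  Thus $B$ is diagonal, and its nonzero blocks have
  size one.  For such an $i$ and any other nonzero block $j$, the
  hypothesis gives $\Gamma_{ij}B_{jj}=0$, which is false.  So at most
  one $\eta_i$ is nonzero, and the displayed equation shows that all
  of them vanish.
\end{proof}

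\begin{proof}[Proof of Lemma~\ref{lem:limit}]
  Extend $\partial/\partial\gamma_s$ to a derivation of $\C$ that kills
  $\nu$, the $t_j$ and the other $\gamma$'s, and let it act on the
  coefficients of Puiseux series.  Let $\delta$ be one of these
  derivations or $\epsilon\,d/d\epsilon$.  Then $\delta f/f$ is bounded
  for each series $f\ne0$.  By \eqref{eq:perturbed}, the product
  $\partial_j\Phi\cdot\delta x_j$ is zero if $x_j=t_j$ and equals
  $-\epsilon\zeta_j\,\delta(x_j-t_j)/(x_j-t_j)$ otherwise.  The chain
  rule therefore gives
  \begin{equation}
    \label{eq:chain}
    \frac{\delta D}{D}+\nu\frac{\delta Q}{Q}
    =\langle B,\delta G\rangle+O(\epsilon).
  \end{equation}

  We first show that $B$ is bounded.  If it is not, let $B^*\ne0$ be
  its leading coefficient.  By \eqref{eq:chain}, each
  $\langle B,E_s+\epsilon\,\delta G_1\rangle$ with
  $\delta=\partial/\partial\gamma_s$ is bounded, so
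  $\langle B^*,E_s\rangle=0$ for all $s$.  For a basis of $\cS$ this is
  already a contradiction.  For $\cS_0$, take leading terms in the
  second identity of \eqref{eq:B}.  They give $B^*_i=0$ if
  $\theta_i\to0$, and $\rho_iB^*_i+(G_0B^*)_i=0$ with
  $\rho_i=\lim1/\theta_i$ otherwise.  Lemma~\ref{lem:rigid} now gives
  the contradiction $B^*=0$.

  Next take $\delta=\epsilon\,d/d\epsilon$.  The right side of
  \eqref{eq:chain} tends to zero, so $\ord D+\nu\ord Q=0$.  Since $\nu$
  is irrational, $\ord D=\ord Q=0$.  The last row of $B$ is
  $\nu\xi^T/Q$, so $\xi$ is bounded, and then so is $K$.  The matrix
  $(I+T\Gamma)^{-1}=I-K\Gamma$ is thus bounded and has a determinant of
  order zero, so its inverse is bounded too.  The limit of $\Gamma$ is
  invertible, and hence $T$ is bounded.  Finally, $-\beta'$ is part of
  $\xi$, and $\beta_0$ is bounded by \eqref{eq:xi}.  So $x$ has a
  limit, at which $D$ and $Q$ are nonzero.
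\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
  It suffices to treat algebraically independent parameters, as in
  Lemma~\ref{lem:limit}.  For $\zeta=0$ and $G=G_0$, the system
  \eqref{eq:perturbed} has finitely many solutions.  Indeed, a curve of
  solutions in the affine variety $\cU_{G_0}$ would have a branch
  without a limit there, contrary to the lemma.

  Let $G_0\in\cS$ and $G_1=0$.  For $J\subset\{1,\dots,l\}$, let
  $\cU_J\subset\cU_{G_0}$ be the slice on which $x_j=t_j$ for $j\in J$.
  Let $\mu_J$ be the number of critical points of $\Phi|_{\cU_J}$,
  counted with multiplicity.  We use Huh's theorem \cite[Theorem~1]{Huh},
  see also \cite{FK}: on a smooth closed subvariety $\mathcal V$ of a
  torus, a generic linear combination of the logarithms of the
  coordinates has $(-1)^{\dim\mathcal V}\chi(\mathcal V)$ critical
  points, all nondegenerate.  Apply it to $\cU_J$ minus the hyperplanes
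  $x_j=t_j$, $j\notin J$, embedded by $D$, $Q$ and these $x_j-t_j$.
  For generic $\zeta$, it shows by inclusion-exclusion that the
  equations \eqref{eq:perturbed} with $j\notin J$ have
  \[
    \sum_{J'\supset J}(-1)^{l-|J'|}\chi(\cU_{J'})
  \]
  solutions on $\cU_J$.  By Lemma~\ref{lem:limit}, with $\zeta_j=0$ for
  $j\in J$, all of them converge in $\cU_J$.  Their number is thus the
  number of solutions for $\epsilon=0$, counted with multiplicity.
  This is $\sum_{J'\supset J}\mu_{J'}$, because intersection
  multiplicities are additive in each equation.  Descending induction
  on $J$ yields $\mu_\emptyset=(-1)^l\chi(\cU_{G_0})$.

  Now let $G_0\in\cS_0$, let $G_1\in\cS$ be generic, and take
  $\zeta=0$.  By Lemma~\ref{lem:limit}, all critical points for
  $G_0+\epsilon G_1$ converge in $\cU_{G_0}$.  The count with
  multiplicity is therefore the same for $G_0$.

  For nondegeneracy, vary only the last row of $G$, which is free in
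  both $\cS$ and $\cS_0$.  Let $z=(z_0,\dots,z_k,z')$ be $G\xi$ without
  its last entry.  For fixed $x$ with $D\ne0$, the last row of $G$
  determines $(z,Q)$ bijectively, by a block triangular change of
  coordinates.  The critical equations become
  \[
    z_0=0,\qquad z'=0,\qquad
    \nu\,z_i^Tz_i=Q\,\frac{\partial\log D}{\partial\theta_i}
    \quad(i=1,\dots,k).
  \]
  Where $z_1,\dots,z_k$ are all nonzero, these $l$ equations have
  independent differentials in $(x,z,Q)$.  Where some $z_i$ vanishes,
  $x$ must also satisfy the nontrivial equation
  $\partial D/\partial\theta_i=0$.  That part of the solution set has
  codimension greater than $l$, so it does not meet the fiber over a
  generic last row.  By generic smoothness, this fiber is reduced.
\end{proof}

\section{Euler characteristics on the Lagrangian Grassmannian}
\label{sec:LG}

Integrals in this section are taken with respect to the Euler
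characteristic.  They satisfy Fubini's theorem for constructible
functions.  We identify sets with their indicator functions.  Let $c_*$
be the Chern class transformation of MacPherson \cite{Mac}.  It is
compatible with proper pushforward and with products, and it sends a
smooth projective variety to its total Chern class.

Suppose a connected algebraic group acts transitively on a smooth
projective variety $M$, and let $f,\psi$ be constructible functions on
$M$.  Then for a generic group element $\sigma$,
\begin{equation}
  \label{eq:schurmann}
  \int_Mf\cdot(\psi\circ\sigma)=\deg\frac{c_*(f)\,c_*(\psi)}{c(TM)} .
\end{equation}
This is \cite[Theorem~1.2]{Sch}, whose transversality hypothesis holds
by Kleiman's theorem \cite{Kle}.  We use only the consequence that the
integral depends on $f$ through $c_*(f)$ alone.

Fix a large integer $m$ and the standard basis $b_1,\dots,b_m$ of
$\C^m$.  Let $V=\C^m\oplus\C^m$, with elements $(z,w)$, carry the
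standard symplectic form, and let $\LG$ be its variety of Lagrangian
subspaces.  The graphs $w=Az$ of symmetric matrices $A$ form an open
set $\Omega\subset\LG$.  Let $L_\theta$ be the graph of the $m\times m$
matrix $T_\theta=\diag(\theta_1I_{a_1},\dots,\theta_kI_{a_k},0)$.  It is
defined for all $\theta\in(\PP^1)^k$, and a subgroup $\SL_2^k$ of
$\Sp(V)$ acts on the $\theta_i$ by M\"obius transformations.  Define
$\phi_t\in\Sp(V)$, and for a function $f$ on $\LG$ the function
$\bar f$, by
\[
  \phi_t(z,w)=(z+tw_1b_1,w),\qquad \bar f(L)=\int_{t\in\C}f(\phi_tL).
\]
Let $\kappa_r$ vanish outside $\Omega$, and on $\Omega$ put
\[
  \kappa_r(A)=\chi\{\xi\in\PP\langle b_1,\dots,b_r\rangle:\xi^TA\xi\ne0\}.
\]
This depends only on the rank of the leading $r\times r$ block of $A$.

For an isotropic flag $F_1\subset\dots\subset F_m$ and a strict
partition $\lambda$, the Schubert cell $C_\lambda(F)$ consists of the
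$L\in\LG$ with
\[
  \dim(L\cap F_{m+1-r})=\#\{j\in\lambda:j\ge r\},\qquad r=1,\dots,m.
\]
Write $f\sim f'$ if $\int\psi\cdot(f\circ\sigma)=\int\psi\cdot(f'\circ\sigma)$
for every constructible $\psi$ and generic $\sigma\in\Sp(V)$.  Up to
$\sim$, the cell $C_\lambda$ does not depend on the flag.  For
$J\subset\{1,\dots,k\}$ and generic $\sigma$, let $I_J(f)$ be the
integral of $f(\sigma L_\theta)$ over those $\theta\in\C^k$ whose
support is $J$.  Put $I^\circ=I_{\{1,\dots,k\}}$ and
$I^{\rm all}=\sum_JI_J$.  These functionals respect $\sim$.

The computation consists of three lemmas.

\begin{lemma}
  \label{lem:translate}
  Let $G\in\cS$ be generic and $f=\kappa_{p+1}-\kappa_p$.  Without
  intercept, $\chi(\cU_G)=I^{\rm all}(f)$.  With intercept,
  $\chi(\cU_G)=I^\circ(f-\bar f)+I^{\rm all}(\bar f)$.
\end{lemma}

\begin{lemma}
  \label{lem:laplace}
  If $m$ is large enough, then
  $I^\circ(C_\lambda)=(-1)^{k+|\lambda|}\langle e_\lambda,u\rangle$ and
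  $I^{\rm all}(C_\lambda)=(-1)^{k+|\lambda|}\langle e_\lambda,v\rangle$.
\end{lemma}

\begin{lemma}
  \label{lem:kappa}
  We have $\kappa_0=\bar\kappa_1=0$ and
  \begin{align*}
    \kappa_r+\kappa_{r-1}&\sim C_\emptyset-C_r&&(r\ge1),\\
    \bar\kappa_r+\bar\kappa_{r-1}&\sim C_1+C_r-C_{r-1}-C_{r,1}&&(r\ge2).
  \end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
  A generic $\sigma\in\Sp(V)$ is obtained by applying in turn
  \[
    (z,w)\mapsto(z+\Gamma'w,w),\quad
    (z,w)\mapsto(P^{-1}z,P^Tw),\quad
    (z,w)\mapsto(z,w+A'z),
  \]
  with generic $P$ and generic symmetric $\Gamma',A'$.  Then
  $\sigma L_\theta\in\Omega$ exactly when $I+\Gamma'T_\theta$ is
  invertible, and its matrix is
  $A=A'+P^TT_\theta(I+\Gamma'T_\theta)^{-1}P$.  Put
  $U'=[U_1,\dots,U_k]$ and $Y=[X,y]$.  Identify the leading blocks of
  $\Gamma'$, $P$ and $A'$ with $U'^TU'$, $\sqrt{-1}\,U'^TY$ and $Y^TY$,
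  which are the blocks of a generic $G$.  Without intercept, it follows
  that $\sigma L_\theta\in\Omega$ exactly when $D\ne0$, and that the
  leading block of $A$ of size $p+1$ is $Y^TH^{-1}Y$.

  With intercept, $H$ has the extra summand $\theta_0\one\one^T$, and
  $\one$ is the first column of $Y$.  This multiplies $D$ by
  $1+\theta_0A_{11}$.  By the Sherman--Morrison formula, the same two
  statements then hold for $\phi_{\theta_0}\sigma L_\theta$.  As
  $\beta$ varies, $(-\beta,1)$ runs through
  $\PP^p\setminus\PP^{p-1}$, and $Q$ is the value of the quadratic form
  $Y^TH^{-1}Y$ at this vector.  Integrating over $\beta$ first proves
  the claim without intercept.  With intercept it gives
  \begin{equation}
    \label{eq:coupled}
    \chi(\cU_G)=\int_{\theta\in\C^k}f(\phi_{\theta_0}\sigma L_\theta).
  \end{equation}

  On $M=(\PP^1\times\PP^1)^k$, with coordinates $(\theta_i,t_i)$, let
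  $\psi=f(\phi_{\sum t_i/q_i}\sigma L_\theta)$ if all $t_i$ are finite,
  and $\psi=0$ otherwise.  Then \eqref{eq:coupled} is the integral of
  $\psi$ over the product of the $k$ diagonals.  Translating this
  product by $(\SL_2\times\SL_2)^k$ has the same effect as replacing
  $\sigma$ by $\sigma\rho$ with $\rho\in\SL_2^k$.  So we may take a
  generic translate and apply \eqref{eq:schurmann}.  The diagonal has
  the same class $c_*$ as the function
  $(\C^*\times\{0\})+(\{0\}\times\PP^1)$.  Substitute this function for
  each diagonal and expand, letting $J$ be the set of factors in which
  the first summand is chosen.  If $J=\{1,\dots,k\}$, all $t_i$ are
  constant and we obtain $I^\circ(f)$.  Otherwise some $t_i$ range over
  $\C$.  Integrating over them turns $f$ into $\bar f$, and we obtain
  $I_J(\bar f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
  Both formulas follow from
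  \begin{equation}
    \label{eq:IJ}
    I_J(C_\lambda)=(-1)^{|J|+|\lambda|}
    \Bigl\langle e_\lambda,\prod_{i\in J}(a_i\Delta)\,e_\emptyset\Bigr\rangle,
  \end{equation}
  which we prove by induction on $|J|$.  For $J=\emptyset$ it says that
  a fixed Lagrangian is transversal to a generic one.

  Let $i\in J$, $a=a_i$ and $m'=m-a$.  Write $V=V'\oplus V_i$ and
  $L_\theta=L'\oplus L_t$, where $\dim V_i=2a$ and $t=\theta_i$.  Let
  $F$ be a generic flag in $V$.  The lines contained in the spaces
  $L_t$, $t\in\PP^1$, form a family of dimension $a$, while
  $F_{a+1}^\perp$ has codimension $a+1$.  Hence
  $F_{a+1}^\perp\cap L_t=0$ for all $t$.  It follows that, for
  $j=1,\dots,m'$, the space $F_{j+a}\cap(V'\oplus L_t)$ has dimension
  $j$ and projects injectively to $V'$.  The images form an isotropic
  flag $F'(t)$ in $V'$, and $L_\theta\cap F_{j+a}\cong L'\cap F'_j(t)$.
  As $m$ is large, $L_\theta\in C_\lambda(F)$ if and only if
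  $L'\in C_\lambda(F'(t))$.  Therefore
  \[
    I_J(C_\lambda)=\int_{t\in\C^*}\psi_\lambda(F'(t)),
  \]
  where $\psi_\lambda(F')$ is the Euler characteristic of the set of
  $\theta$ with support $J\setminus\{i\}$ for which
  $L'\in C_\lambda(F')$.  The generic value of $\psi_\lambda$ is known
  by induction.

  The bundle $F'_j(t)$ on $\PP^1$ is the kernel of the surjection
  $F_{j+a}\to V_i/L_t\cong\mathcal{O}(1)^a$, so it has degree $-a$ for
  every $j$.  For $r=0,\dots,m'-1$, let $\ell_r$ be a line in the flag
  variety along which only $F'_{m'-r}$ varies.  The classes $[\ell_r]$
  form the basis of the second homology group dual to the first Chern
  classes of the duals of the bundles $F'_j$.  So the curve $F'(t)$ has
  class $a\sum_r[\ell_r]$.  Since $c_*(\C^*)=[\PP^1]$, the image of
  $\C^*$ has the same class $c_*$ as $a\sum_r(\ell_r-2\,\mathrm{pt})$.
  We may translate the curve generically, because
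  $\Sp(V')\subset\Sp(V)$.  Thus \eqref{eq:schurmann} applies.

  It remains to integrate over $\ell_r$; the following computation
  underlies the Hecke recursion in \cite{AM}.  Fix $L'$, and let $\mu$
  be its cell with respect to some flag on $\ell_r$.  If
  $\mu^{(r)}=\mu$, the cell is constant along $\ell_r$.  Otherwise one
  of $\mu,\mu^{(r)}$ occurs at a single point of $\ell_r$, and the other
  occurs on the complementary affine line.  Both pieces have Euler
  characteristic one.  In either case,
  $\int_{\ell_r}\psi_\lambda=\psi_\lambda(F')+\psi_{\lambda^{(r)}}(F')$
  for any $F'\in\ell_r$.  Taking $F'$ generic, we obtain
  \[
    I_J(C_\lambda)=a\sum_r\bigl(\psi_{\lambda^{(r)}}(F')-\psi_\lambda(F')\bigr).
  \]
  Adjacent partitions have sizes of opposite parity, so this gives
  \eqref{eq:IJ}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
  We begin with an identity of classes.  Let $\Pi_r$ be the bundle of
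  lines in $\mathcal{O}(-1)\oplus\mathcal{O}(1)$ over $\PP^{r-1}$.  Let
  $\Sigma_r$ and $\Sigma'_r$ be the sections given by $\mathcal{O}(1)$
  and $\mathcal{O}(-1)$, and let $\Pi_r^\circ$ be the complement of
  their union.  Regard $\Pi_j$, $j<r$, as the part over $\PP^{j-1}$.
  If $h$ is the hyperplane class of the base, then
  $[\Sigma'_r]=[\Sigma_r]+2h$.  The relative tangent bundle is
  $\mathcal{O}(\Sigma_r+\Sigma'_r)$, which gives
  $c_*(\Pi_j^\circ)=h^{r-j}(1+h)^j$.  Since $h^r=0$,
  \[
    c_*(\Sigma'_r)-c_*(\Sigma_r)=2h(1+h)^r=2\sum_{j<r}h^{r-j}(1+h)^j .
  \]
  Consequently,
  \begin{equation}
    \label{eq:bundle}
    c_*\Bigl(\Pi_r^\circ+2\sum_{j<r}\Pi_j^\circ\Bigr)=c_*(\Pi_r-2\Sigma_r).
  \end{equation}
  Suppose $\Pi_r$ maps to a variety $M$ of partial isotropic flags, and
  $\Theta$ is an $\Sp(V)$-invariant constructible function on
  $M\times\LG$.  For a function $f$ on $\Pi_r$, put
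  $\hat f(L)=\int_{\Pi_r}f\cdot\Theta(\cdot,L)$.  By Fubini's theorem
  and \eqref{eq:schurmann} on $M$, the equality $c_*(f)=c_*(f')$ implies
  $\hat f\sim\hat f'$.  We apply this to \eqref{eq:bundle} twice.

  \emph{(First relation)}  For $\xi\in\PP\langle b_1,\dots,b_r\rangle$,
  let $F_\xi=0\oplus\xi^\perp$.  The flags $F_\xi\subset L'$ with $L'$
  Lagrangian form a copy of $\Pi_r$.  The section $\Sigma_r$ is
  $L'=L_\infty:=0\oplus\C^m$, and $\Sigma_r'$ is
  $L'=\xi\oplus\xi^\perp$.  Let $\Theta$ indicate that $L\cap F_\xi=0$
  and $L\cap L'\ne0$.  If $L\cap F_\xi=0$, then exactly one
  $L'\supset F_\xi$ meets $L$.  It lies on neither section precisely
  when $L\in\Omega$ and $\xi^TA\xi\ne0$.  Hence
  $\hat\Pi_j^\circ=\kappa_j$.

  Put $W=L\cap L_\infty$, $F_m=L_\infty$ and
  $F_{m-j}=0\oplus\langle b_1,\dots,b_j\rangle^\perp$.  The set of
  $\xi$ with $W\cap F_\xi=0$ is $\PP^{r-1}$ if $W=0$.  It is an affine
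  space if $W$ is a line not in $F_{m-r}$, and it is empty otherwise.
  So $\hat\Sigma_r=\sum_{j\le r}C_j$ and
  $\hat\Pi_r=rC_\emptyset+\hat\Sigma_r$.  Now \eqref{eq:bundle} gives
  \[
    \kappa_r+2\sum_{j<r}\kappa_j\sim rC_\emptyset-\sum_{j=1}^rC_j .
  \]
  Subtracting the relation for $r-1$ proves the first claim.

  \emph{(Second relation)}  The set of $t$ with $\phi_tL\in\Omega$ is
  the nonvanishing locus of an affine function of $t$.  Its Euler
  characteristic is one if $L\in\Omega$ and $A_{11}=0$, and zero
  otherwise.  On this set $\kappa_r(\phi_tL)$ is constant.  Indeed, the
  corank of the leading $r\times r$ block is the dimension of the
  intersection with
  $\langle b_1,\dots,b_r\rangle\oplus\langle b_1,\dots,b_r\rangle^\perp$,
  a space fixed by $\phi_t$.  So $\bar\kappa_r$ agrees with $\kappa_r$
  where $A_{11}=0$ and vanishes elsewhere.  In particular,
  $\bar\kappa_1=0$.  For $r\ge2$ and $A_{11}=0$, project
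  $\PP^{r-1}$ from $b_1$.  Fibers isomorphic to $\C^*$ contribute
  nothing, so
  \[
    \bar\kappa_r(A)=\chi\{\xi\in\PP\langle b_2,\dots,b_r\rangle:
    A_{11}=b_1^TA\xi=0,\ \xi^TA\xi\ne0\}.
  \]

  For such $\xi$, put $E_\xi=0\oplus\langle b_1,\xi\rangle^\perp$, and
  redefine $F_\xi=\langle b_1\rangle\oplus\langle b_1,\xi\rangle^\perp$.
  The flags $E_\xi\subset L'$ with $L'\supset F_\xi$ form a copy of
  $\Pi_{r-1}$.  The section $\Sigma_{r-1}$ is
  $L'=L_1:=\langle b_1\rangle\oplus b_1^\perp$.  Let $\Theta$ indicate
  that $L\cap E_\xi=0$ and $\dim(L\cap L')=2$.  In
  $E_\xi^\perp/E_\xi$, the $L'$ on neither section are the graphs of
  the matrices $\diag(0,s)$, $s\ne0$, with respect to $b_1,\xi$.  Hence
  $\hat\Pi_{j-1}^\circ=\bar\kappa_j$.

  Now put $W=L\cap L_1$ and $F_m=L_1$, keeping $F_{m-j}$ for $j\ge1$.
  The spaces $E_\xi$ are the hyperplanes of $F_{m-1}$ that contain
  $F_{m-r}$.  As before, $\hat\Sigma_{r-1}=\sum_{j=2}^rC_{j,1}$.
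  Further, $\hat\Pi_{r-1}(L)$ is the Euler characteristic of the set of
  $\xi$ with $W\cap E_\xi=0$ and $W\cap F_\xi\ne0$.  This set is empty
  unless $\dim W$ is $1$ or $2$.  For $\dim W=2$ the last condition is
  automatic, and we obtain $\hat\Sigma_{r-1}$ again.  For $\dim W=1$
  we need $W\not\subset F_{m-1}$, that is, $L\in C_1$.  The set is then
  a hyperplane in $\PP^{r-2}$, except that it is all of $\PP^{r-2}$
  when $W\subset F_{m-r}+\C(b_1,0)$.  The exceptional $L$ form a cell
  $C_r$ for another flag.  Thus
  $\hat\Pi_{r-1}\sim(r-2)C_1+C_r+\hat\Sigma_{r-1}$, and
  \eqref{eq:bundle} gives
  \[
    \bar\kappa_r+2\sum_{j=1}^{r-1}\bar\kappa_j
    \sim(r-2)C_1+C_r-\sum_{j=2}^rC_{j,1}.
  \]
  Both sides vanish for $r=1$.  Taking differences proves the second
  claim.
\end{proof}

\section{Proof of formula for ML degree}
\label{sec:ML}

Put $f_p=(-1)^p(\kappa_{p+1}-\kappa_p)$, so that
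$f_p-f_{p-1}=(-1)^p(\kappa_{p+1}-\kappa_{p-1})$.  By
Lemma~\ref{lem:kappa}, we have $f_0\sim C_\emptyset-C_1$,
$\bar f_1\sim C_{2,1}-C_2$ and
\begin{align*}
  f_p-f_{p-1}&\sim(-1)^p(C_p-C_{p+1})&&(p\ge1),\\
  \bar f_p-\bar f_{p-1}&\sim(-1)^p(C_{p-1}-2C_p+C_{p+1}+C_{p,1}-C_{p+1,1})
  &&(p\ge2).
\end{align*}
Summing these relations gives
\[
  f_p\sim\sum_\lambda(-1)^{|\lambda|}\langle g_p,e_\lambda\rangle C_\lambda,
  \qquad
  \bar f_p\sim-\sum_\lambda(-1)^{|\lambda|}\langle h_p,e_\lambda\rangle C_\lambda .
\]
By Proposition~\ref{prop:euler} and Lemmas~\ref{lem:translate}
and~\ref{lem:laplace}, the generic number of critical points of $\Phi$
is
\begin{equation}
  \label{eq:count}
  (-1)^k\bigl[I^\circ(f_p-\bar f_p)+I^{\rm all}(\bar f_p)\bigr]
  =\langle g_p,u\rangle+\langle h_p,u-v\rangle .
\end{equation}
Isolated critical points persist under small perturbations of
$(G,\nu)$.  Hence \eqref{eq:count} bounds the ML degree of every
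layout.

To see that the bound is attained, consider the pairs
$(G,\nu)\in\cS_0\times\C$ with exactly this number of critical points.
By Proposition~\ref{prop:euler}, they form a constructible set with
dense Zariski interior.  The interior is invariant under scaling $G$,
since this only rescales $\theta$ and $Q$.  It therefore meets the
hyperplane $\nu=\Gamma_{00}$, which is the condition $\nu=\sum_cn_c$.
So for cell counts outside a proper algebraic subset, equality holds
with $\nu=N$ whenever the entries of $G$ outside $\Gamma$ are generic.
Enlarge the subset so that outside it $\Gamma$ is invertible and
$N>p+\sum_ia_i$.  Then those entries range over a Zariski dense set as
the real matrix $[X',y]$ varies.  This proves equality for generic
covariates and data.

For the last two assertions of Theorem~\ref{thm:main}, note that the
matrices $a_i\Delta-I$ have nonnegative entries.  Thus $0\le v\le u$
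entrywise.  Moreover, $\langle e_\lambda,u\rangle>0$ exactly when
$|\lambda|\le k$, and $\langle e_\lambda,u-v\rangle=0$ when
$|\lambda|\ge k$.  It follows that
$\langle g_1,u\rangle>\langle e_\emptyset+e_1,v\rangle$.  It also
follows that passing from $p-1$ to $p$ increases \eqref{eq:count} if
$2\le p\le k$ and leaves it unchanged if $p>k$.  \qed

\section{Proof of formula for REML degree}
\label{sec:REML}

Without intercept, the same argument shows that the generic number of
critical points is
\begin{equation}
  \label{eq:nointercept}
  (-1)^kI^{\rm all}(f_p)=\langle g_p,v\rangle .
\end{equation}
By Section~\ref{sec:remleq}, REML is the case without covariates, and
$g_0=e_\emptyset+e_1$.  Persistence of isolated critical points gives
the upper bound in Theorem~\ref{thm:main}.

For equality, first let $X=\one$.  The relevant matrix is
$\tilde\Gamma=U'^T(I-\one\one^T/N)U'$, with $U'=[U_1,\dots,U_k]$.
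Conjugating it by a block diagonal complex orthogonal matrix does not
change the number of critical points for generic data.  We claim that,
up to such conjugation, a generic pair $(\tilde\Gamma,N)$ arises from
complex cell counts.

Let $m_1,\dots,m_{q_i}$ be the margins of the $i$th factor.  The
eigenvalues of the $i$th diagonal block of $\tilde\Gamma$ are the
nonzero eigenvalues of $\diag(m_j)-(m_jm_{j'})/N$.  They solve
$\sum_jm_j/(m_j-s)=0$.  Their reciprocals are thus the roots of $P'$,
where $P(t)=\prod_j(t-1/m_j)$, and $N=-P'(0)/P(0)$.  Generic eigenvalues
and a generic $N$ therefore determine $P$, and with it suitable
margins.  Next, add to $n_c$ the $(c_i,c_j)$ entry of $O_iMO_j^T$, for
an arbitrary $a_i\times a_j$ matrix $M$.  This preserves all margins
and adds a fixed nonzero multiple of $M$ to the block
$\tilde\Gamma_{ij}$.  Apart from its transpose, no other block changes.
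A generic symmetric matrix is orthogonally diagonalizable, so the claim
follows.

Hence the REML bound is attained for generic cell counts when $p=1$.
For $p>1$, covariates orthogonal to the columns of $U$ give the same
matrix $\tilde\Gamma$, with $\nu=N-p$, and so they attain the bound as
well.  By persistence of isolated critical points, so do generic
covariates.  This completes the proof of Theorem~\ref{thm:main}.  \qed

\section{General mean structure in the one-way layout}
\label{sec:oneway}

With two variance components, the critical points are the zeros of a
differential form on a projective line.  We count them by counting its
poles.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Write $\Sigma=\omega I+\tau S$.  Let $\lambda_1,\dots,\lambda_d$ be
  the distinct eigenvalues of $R^TSR$, and let $W_j>0$ be the squared
  norm of the projection of $R^Ty$ to the $j$th eigenspace.  The
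  likelihood equation for $\beta$ says that
  $\Sigma^{-1}(y-X\beta)=Rz$ for some $z$, and then
  $R^Ty=R^T\Sigma Rz$.  As all $W_j$ are positive, this forces
  $R^T\Sigma R$ to be invertible.  In that case $\beta$ is uniquely
  determined.  Eliminating it leaves the critical points of
  \[
    \log\det\Sigma+Q,\qquad Q=\sum_{j=1}^d\frac{W_j}{\omega+\tau\lambda_j}.
  \]
  By homogeneity, $Q=N$ at each of them.  They correspond bijectively
  to the zeros of the form $\eta=d\log\det\Sigma+N\,d\log Q$ on $\PP^1$
  at which $\det\Sigma$ and $Q$ are finite and nonzero.

  The function $Q$ has $d$ simple poles and $d-1$ simple zeros, one
  between any two consecutive poles.  For generic data its zeros are
  not zeros of $\det\Sigma$.  Let $\mu(\lambda)<N$ be the multiplicity
  of $\lambda$ as an eigenvalue of $S$.  The residue of $\eta$ is $N$
  at each zero of $Q$, it is $\mu(\lambda_j)-N$ at the $j$th pole, and
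  it is $\mu(\lambda)>0$ at each of the $d'$ other zeros of
  $\det\Sigma$.  No residue vanishes.  So $\eta$ has exactly $2d+d'-1$
  poles, all simple, and hence $2d+d'-3$ zeros.

  It remains to see that the zeros are simple.  The form $Q\eta$ is
  linear in $W_1,\dots,W_d$.  At a base point of this linear system,
  the forms $d\log(\omega+\tau\lambda_j)$ would all coincide, which is
  impossible for $d\ge2$.  Bertini's theorem then applies.  For $d=1$,
  the form $\eta$ is the logarithmic differential of a real-rooted
  polynomial with $d'$ distinct roots, and Rolle's theorem applies.

  The REML degree is the ML degree for $R^Ty$.  This model has no mean
  parameter and has $d'=0$, and $R^TSR$ is not scalar when $d\ge2$.
\end{proof}

Consider a one-way layout with a common mean and $M$ distinct group
sizes, of which $M_2$ are repeated.  Here $S=Z_1Z_1^T$.  The eigenvalues
of $R^TSR$ are zero, the repeated sizes, and one number strictly between
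any two consecutive sizes.  Thus $d=M+M_2$ and $d'=M-M_2$, and we
recover the degrees $3M+M_2-3$ and $2M+2M_2-3$ of \cite{GDP}.

For any $X$ whose span contains $\one$, the matrices $S$ and $R^TSR$
have ranks $q$ and at most $q-1$.  So $d\le q$ and $d+d'\le2q$, which
gives the conjectured bounds $3q-3$ and $2q-3$ without a rank condition
on $[X,Z_1]$.  The ML bound of \cite{Grz} is $2d+d_0-4$, where $d_0$ is
the number of distinct eigenvalues of $S$.  Under the hypotheses of that
paper, Theorem~\ref{thm:two} shows that it is attained exactly when zero
is the only common eigenvalue of $S$ and $R^TSR$.

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} determines the largest ML and REML degrees of
additive layouts for all numbers of factors, levels and covariates.
Formula \eqref{eq:nointercept} reaches beyond layouts.  If the $Z_i$ in
\eqref{eq:model} are arbitrary real $N\times a_i$ matrices and $X$ need
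not contain $\one$, it bounds the ML degree by $\langle g_p,v\rangle$
and the REML degree by $\langle g_0,v\rangle$.  These bounds are
attained by generic matrices when $N$ is large.

For $k\ge2$ we have no analogue of Theorem~\ref{thm:two} that gives the
exact degrees for special cell counts.  Nested factors and interactions
correspond to such special counts, so for them our formulas are only
upper bounds.

We close with an observation.  For $n=1,\dots,9$, the numbers
$\langle e_\emptyset,\Delta^ne_\emptyset\rangle$ are
\[
  1,\ 2,\ 5,\ 14,\ 43,\ 144,\ 522,\ 2028,\ 8357.
\]
They agree with the dual ML degrees of the $n\times n$ correlation model
computed by Am\'endola and Zwiernik \cite{AZ}.  We expect agreement for
all $n$, but have not proved it here.  After a change of signs, $\Delta$
is the generator of an exclusion process on a half-line.  A related
probabilistic description of characteristic classes of symmetric
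degeneracy loci is given by Rim\'anyi \cite{Rim}.

\begin{thebibliography}{EFSS21}

\bibitem[ABF+23]{ABF}
D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and
S.~Telen, \emph{Likelihood degenerations}, Adv. Math. \textbf{414}
(2023), 108863.

\bibitem[AM16]{AM}
P.~Aluffi and L.~C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes
for Schubert cells in flag manifolds}, Compos. Math. \textbf{152}
(2016), 2603--2625.

\bibitem[AZ21]{AZ}
C.~Am\'endola and P.~Zwiernik, \emph{Likelihood geometry of correlation
models}, Le Matematiche \textbf{76} (2021); arXiv:2012.03903.

\bibitem[CMR20]{CMR}
J.~I. Coons, O.~Marigliano and M.~Ruddy, \emph{Maximum likelihood degree
of the two-dimensional linear Gaussian covariance model}, Algebr. Stat.
\textbf{11} (2020), 107--123.

\bibitem[DM99]{DM}
E.~Demidenko and H.~Massam, \emph{On the existence of the maximum
likelihood estimate in variance components models}, Sankhy\=a Ser. A
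\textbf{61} (1999), 431--443.

\bibitem[EFSS21]{EFSS}
C.~Eur, T.~Fife, J.~A. Samper and T.~Seynnaeve, \emph{Reciprocal maximum
likelihood degrees of diagonal linear concentration models}, Le
Matematiche \textbf{76} (2021); arXiv:2011.14182.

\bibitem[FK00]{FK}
J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact
Riemann--Roch formula for constructible sheaves on semiabelian
varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem[FMS21]{FMS}
C.~Fevola, Y.~Mandelshtam and B.~Sturmfels, \emph{Pencils of quadrics:
old and new}, Le Matematiche \textbf{76} (2021).

\bibitem[GDP12]{GDP}
E.~Gross, M.~Drton and S.~Petrovi\'c, \emph{Maximum likelihood degree of
variance component models}, Electron. J. Stat. \textbf{6} (2012),
993--1016.

\bibitem[Grz16]{Grz}
M.~Grz\k{a}dziel, \emph{On the maximum likelihood degree of linear mixed
models with two variance components}, arXiv:1608.08789.

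\bibitem[Huh13]{Huh}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety},
Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[Kle74]{Kle}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compos.
Math. \textbf{28} (1974), 287--297.

\bibitem[Mac74]{Mac}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties},
Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[Rim26]{Rim}
R.~Rim\'anyi, \emph{Probability-theoretic interpretation of degeneracy
locus formulas}, arXiv:2609.06237.

\bibitem[Sch17]{Sch}
J.~Sch\"urmann, \emph{Chern classes and transversality for singular
spaces}, Singularities in Geometry, Topology, Foliations and Dynamics,
Birkh\"auser, 2017; arXiv:1510.01986.

\end{thebibliography}

\end{document}
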